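\documentclass{article}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{example}{Example}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\Prot}{\mathcal{P}}
\newcommand{\Net}{\mathcal{N}}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Post}{\mathit{Post}}
\newcommand{\fire}[1]{\overset{#1}{\Rightarrow}}
\newcommand{\reach}{\Rightarrow^{\ast}}

\title{A short proof that the existence of a cut-off\\ is decidable in rendez-vous networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A rendez-vous protocol has a cut-off if, for every large enough number of processes, some execution takes the leader and all the processes to their final states. Horn and Sangnier showed that the existence of a cut-off is decidable. We give a short proof of their theorem from Higman's lemma and the decidability of Petri net reachability. The algorithm is a single loop, which samples one execution per residue class and enlarges the modulus until every sample can be pumped. It uses no theory of semilinear sets or numerical semigroups, and it applies to arbitrary Petri nets.
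\end{abstract}

\section{Introduction}

\noindent\textit{Cut-offs in parameterized networks.}
In the model of German and Sistla~\cite{GS92}, any number of identical finite-state processes synchronize in pairs, possibly in the presence of a leader. Let $S$ be the set of numbers $n$ for which the network with $n$ processes can bring all its participants to their final states. The Cut-off Problem (C.O.P.) asks whether $S$ contains all large integers. Horn and Sangnier~\cite{HS20} introduced this problem and proved that it is decidable and at least as hard as reachability in Petri nets. They also studied symmetric and leaderless protocols, for which better bounds have since been found~\cite{BER23}. We are concerned with the general case. There, a reachability query tells whether \emph{some} number in a given arithmetic progression belongs to $S$. The difficulty is to establish that \emph{all} large numbers do.

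\smallskip

\noindent\textit{Known routes to decidability.}
The proof in~\cite{HS20} relies on two structural theorems of Leroux~\cite{Ler13}. One says that a semilinear set of reachable markings is reached along a flat expression. The other decomposes reachability sets into translates of periodic sets. These theorems are combined with Presburger arithmetic in two nested pairs of semi-procedures.

Decidability can also be derived from the effective regularity of one-letter Petri net languages, due to Hauschildt and Jantzen~\cite{HJ94}. The simplest proof of that result known to us, and the work closest to ours, is by Anand, Schmitz, Sch\"utze and Zetzsche~\cite[Section~4.3]{ASSZ24}, who treat a much wider class of systems. It has two stages. The first, which they credit to Leroux, takes a finite basis of the set of runs for a well-quasi-order. It attaches to each basis element the semigroup of amounts by which it can be pumped, and obtains regularity from the structure of subsemigroups of $\nat$. Since a basis cannot be computed, the second stage enumerates finite combinations of runs until one of them describes the whole language.

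\smallskip

\noindent\textit{Our contribution.}
We replace both stages by one loop. Our observation is that there is no need to know all the ways of pumping a run. One pump is enough, provided that it is applied to larger runs, one in each residue class, and reachability queries supply those runs. The loop collects the runs that it cannot yet pump, and Higman's lemma forces it to stop. Its correctness proves at once that $S$ is ultimately periodic and that a period can be computed. The basis, the semigroups, the enumeration of candidate descriptions and the test of a candidate against $S$ all disappear (Table~\ref{tab:compare}).

Like~\cite{ASSZ24}, we use the ordering of runs due to Jan\v{c}ar~\cite{Jan90} and the pumping argument of Leroux~\cite{Ler11}, known as amalgamation~\cite{LS15}. Neither is new, and we prove the case we need in a few lines. Stopping a saturation by a well-quasi-order is also a classical idea~\cite{FS01}. What we contribute is the loop and the resulting shorter proof, which is contained in Section~\ref{sec:general}.

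\begin{table}[htbp]
\centering\small
\begin{tabular}{|c||p{5.9cm}|p{5.2cm}|}
\hline
Proof & Ingredients besides reachability & Procedure\\
\hline\hline
\cite{HS20} & Flat expressions, decomposition into periodic sets, subsemigroups of $\nat$, Presburger arithmetic & Two nested pairs of semi-procedures\\
\hline
via \cite{ASSZ24} & Higman's lemma, amalgamation, subsemigroups of $\nat$, closure under rational transductions & Prove that a description of $S$ exists, then enumerate and test candidates\\
\hline
This paper & Higman's lemma, amalgamation & One loop\\
\hline
\end{tabular}
\caption{Three proofs that the C.O.P. is decidable}
\label{tab:compare}
\end{table}

\section{Networks that communicate by rendez-vous}

For integers $a,b$ we write $[a,b]$ for $\{a,\ldots,b\}$. Multisets over a finite set $Q$ are vectors of $\nat^Q$, added and compared componentwise. An element $q\in Q$ also denotes the multiset that contains just $q$.

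\subsection{Protocols}

\begin{definition}[Rendez-vous protocol \cite{HS20}]
A protocol $\Prot$ consists of a finite set of states $Q=Q_P\uplus Q_L$, a finite alphabet $\Sigma$, states $q_i,q_f\in Q_P$ for the processes, states $q_i^L,q_f^L\in Q_L$ for the leader, and a set of edges. An edge has the form $(q,!a,q')$ or $(q,?a,q')$, where $a\in\Sigma$ and $q,q'$ are both in $Q_P$ or both in $Q_L$.
\end{definition}

A \emph{configuration} is a multiset $C\in\nat^Q$ with exactly one element in $Q_L$. If $(q_1,?a,q_1')$ and $(q_2,!a,q_2')$ are edges and $C\geq q_1+q_2$, there is a step
\[
C\rightarrow C-(q_1+q_2)+(q_1'+q_2').
\]
With $n$ processes, the initial and final configurations are $C_i^{(n)}=q_i^L+n\,q_i$ and $C_f^{(n)}=q_f^L+n\,q_f$.

\subsection{The cut-off problem}

The \textbf{C.O.P.} is the following question.
\begin{itemize}
\item \textbf{Input:} A protocol $\Prot$.
\item \textbf{Output:} Is there $B\in\nat$ such that $C_i^{(n)}\rightarrow^\ast C_f^{(n)}$ whenever $n\geq B$?
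\end{itemize}

\begin{example}\label{ex:parity}
Take the process edge $(q_i,?a,q_f)$ and the leader edges $(\ell,!a,\ell')$ and $(\ell',!a,\ell)$, with $q_i^L=q_f^L=\ell$. The leader changes state each time it moves a process. Hence $C_i^{(n)}\rightarrow^\ast C_f^{(n)}$ exactly when $n$ is even, and there is no cut-off.
\end{example}

\subsection{Petri nets}

\begin{definition}[Petri net]
A net $\Net=\langle P,T,\Pre,\Post\rangle$ has finite sets $P$ of places and $T$ of transitions, and two maps $\Pre,\Post:T\to\nat^P$.
\end{definition}

A \emph{marking} is an element of $\nat^P$. We write $M\fire{t}M'$ if $M\geq\Pre(t)$ and $M'=M-\Pre(t)+\Post(t)$, and $M\reach M'$ if a possibly empty sequence of such steps leads from $M$ to $M'$. Nets are \emph{monotone}: $M\fire{t}M'$ implies $M+V\fire{t}M'+V$ for every $V\in\nat^P$.

\begin{proposition}[Reachability \cite{May84,Kos82}]\label{prop:reach}
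Given a net and two markings $M,M'$, it is decidable whether $M\reach M'$.
\end{proposition}

\section{Translations between protocols and Petri nets}

\subsection{From nets to protocols}

We first recall the lower bound of~\cite{HS20}, using a slightly shortened form of their construction. It plays no part in the decidability proof, but it shows that Proposition~\ref{prop:reach} cannot be avoided.

\begin{proposition}\label{prop:hard}
Reachability in Petri nets reduces to the C.O.P.
\end{proposition}

\begin{proof}
Consider a net $\Net$ and markings $M,M'$. Let $Q_P=P\uplus\{q_i,q_f\}$. The process edges are $(q_i,?a,q_f)$ and, for each $p\in P$, the edges $(q_i,?\mathit{pr}(p),p)$ and $(p,?\mathit{co}(p),q_f)$. For markings $X,Y$, an \emph{$(X,Y)$-path} is a path of leader edges through fresh states. It is labeled by $!a$, then $X(p)$ copies of $!\mathit{co}(p)$ for each $p$, then $Y(p)$ copies of $!\mathit{pr}(p)$ for each $p$. The leader has a $(0,M)$-path from $q_i^L$ to a state $s$, a $(\Pre(t),\Post(t))$-path from $s$ to $s$ for each $t\in T$, an $(M',0)$-path from $s$ to $q_f^L$, and the loop $(q_f^L,!a,q_f^L)$.

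Every step involves the leader and one process. Read the processes whose states are in $P$ as a marking $Z$. If enough processes remain in $q_i$, an $(X,Y)$-path can be traversed exactly when $Z\geq X$, and it turns $Z$ into $Z-X+Y$. An execution from $C_i^{(n)}$ to $C_f^{(n)}$ starts and ends with $Z=0$, so it yields $M\reach M'$. Conversely, simulating a firing sequence from $M$ to $M'$ takes a fixed number $B$ of processes from $q_i$ to $q_f$. For any $n\geq B$, the final loop then moves the other $n-B$.
\end{proof}

The reduction takes at most exponential time. The C.O.P. therefore inherits the lower bounds for reachability: it is not elementary~\cite{CLLLM19}, and not even primitive recursive~\cite{CO21,Ler21}.

\subsection{From protocols to nets}

We shall solve the following problem, which we call the \textbf{linear C.O.P.}
\begin{itemize}
\item \textbf{Input:} A net $\Net$ and four markings $I,I',F,F'$.
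\item \textbf{Output:} Is there $B\in\nat$ such that $I+nI'\reach F+nF'$ whenever $n\geq B$?
\end{itemize}
The \emph{single place C.O.P.} of~\cite{HS20} is the case where $I'=F=0$ and $F'$ is one token on a given place.

\begin{proposition}\label{prop:tonet}
The C.O.P. reduces to the linear C.O.P.
\end{proposition}

\begin{proof}
Take $P=Q$. For each pair of edges $(q_1,?a,q_1')$ and $(q_2,!a,q_2')$, take a transition $t$ with $\Pre(t)=q_1+q_2$ and $\Post(t)=q_1'+q_2'$. From any configuration, the net and the protocol have the same steps. Put $I=q_i^L$, $I'=q_i$, $F=q_f^L$ and $F'=q_f$.
\end{proof}

\section{Deciding the C.O.P. for arbitrary protocols}
\label{sec:general}

Fix an instance of the linear C.O.P., and let
\[
I_n=I+nI',\qquad F_n=F+nF',\qquad S=\{n\in\nat\mid I_n\reach F_n\}.
\]
A \emph{run} $\rho$ consists of a number $n_\rho$, called its \emph{size}, and a firing sequence $M_0\fire{t_1}M_1\cdots\fire{t_k}M_k$ from $M_0=I_{n_\rho}$ to $M_k=F_{n_\rho}$. Thus $S$ is the set of sizes of runs.

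\subsection{Comparing and pumping runs}

A word $(X_1,t_1)\cdots(X_k,t_k)$ over $\nat^P\times T$ \emph{embeds} in a word $(X'_1,t'_1)\cdots(X'_l,t'_l)$ if there is a strictly increasing map $f:[1,k]\to[1,l]$ with $X_j\leq X'_{f(j)}$ and $t_j=t'_{f(j)}$ for all $j$. The lemmas of Dickson and Higman give the following standard fact.

\begin{proposition}[\cite{Dic13,Hig52}]\label{prop:higman}
Every infinite sequence of words over $\nat^P\times T$ has an infinite subsequence in which each word embeds in all the later ones.
\end{proposition}

The \emph{word} of the run $\rho$ above is $(M_0,t_1)\cdots(M_{k-1},t_k)$. We write $\rho\sqsubseteq\sigma$ if $n_\rho\leq n_\sigma$ and the word of $\rho$ embeds in the word of $\sigma$. This relation is clearly decidable. The next lemma says that whatever $\sigma$ adds to $\rho$ can be added, any number of times, to any other run above $\rho$.

\begin{lemma}[Pumping, after \cite{Ler11,LS15}]\label{lem:pump}
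If $\rho\sqsubseteq\sigma$ and $\rho\sqsubseteq\tau$, then $n_\tau+m(n_\sigma-n_\rho)\in S$ for all $m\in\nat$.
\end{lemma}

\begin{proof}
Let $\rho$ be $M_0\fire{t_1}\cdots\fire{t_k}M_k$, and put $d=n_\sigma-n_\rho$ and $e=n_\tau-n_\rho$. The embedding selects $k$ steps of $\sigma$, and the $j$-th of them is $M_{j-1}+V_j\fire{t_j}M_j+V_j$ for some $V_j\in\nat^P$. Moreover, $\sigma$ starts in $M_0+V_0$ and ends in $M_k+V_{k+1}$, where $V_0=dI'$ and $V_{k+1}=dF'$. In the same way, $\tau$ gives $U_0,\ldots,U_{k+1}\in\nat^P$ with $U_0=eI'$ and $U_{k+1}=eF'$. The pieces of $\tau$ and $\sigma$ before, between and after the selected steps show that
\[
M_j+U_j\reach M_j+U_{j+1}\quad\text{and}\quad M_j+V_j\reach M_j+V_{j+1}\qquad(0\leq j\leq k).
\]
Let $Z_j=U_j+mV_j$. By monotonicity we can fire the first piece once, replacing $U_j$ by $U_{j+1}$, and then the second piece $m$ times, each time replacing one copy of $V_j$ by $V_{j+1}$. Hence $M_j+Z_j\reach M_j+Z_{j+1}$. Joining these sequences by the steps of $\rho$ gives
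\[
M_0+Z_0\reach M_0+Z_1\fire{t_1}M_1+Z_1\reach\cdots\fire{t_k}M_k+Z_k\reach M_k+Z_{k+1}.
\]
The two ends are $I_{n_\tau+md}$ and $F_{n_\tau+md}$.
\end{proof}

\subsection{Sampling an arithmetic progression}

\begin{lemma}\label{lem:sample}
Given $r,K\in\nat$, one can decide whether some run has its size in $r+K\nat$, and compute such a run if there is one.
\end{lemma}

\begin{proof}
Add to $\Net$ a place $x$, a transition $t_+$ that consumes nothing and produces $KI'+x$, and a transition $t_-$ that consumes $KF'+x$ and produces nothing. We claim that $I_r\reach F_r$ in the new net if and only if $r+mK\in S$ for some $m\in\nat$.

Given a run of size $r+mK$, fire $t_+^m$ before it and $t_-^m$ after it. Conversely, a firing sequence from $I_r$ to $F_r$ uses $t_+$ and $t_-$ the same number $m$ of times, since $x$ is empty at both ends. Move every $t_+$ to the front and every $t_-$ to the back. This only adds tokens to the markings at which the other transitions fire, so these transitions form a run of size $r+mK$.

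Proposition~\ref{prop:reach} therefore decides the question. When the answer is positive, exhaustive search finds a run.
\end{proof}

\subsection{Computing a period}

Let $L$ be a finite set of runs. A run $\tau$ is \emph{covered} by $L$ if there are $\rho,\sigma\in L$ with $n_\rho<n_\sigma$, $\rho\sqsubseteq\sigma$ and $\rho\sqsubseteq\tau$. Our algorithm starts with $L=\emptyset$ and $K=1$, and repeats the following steps.
\begin{enumerate}
\item For each $r\in[K+1,2K]$, use Lemma~\ref{lem:sample} to pick one run with size in $r+K\nat$, if there is any. Let $W$ be the set of runs picked in this round.
\item If every run of $W$ is covered by $L$, stop and return $K$ and $W$.
\item Otherwise, choose a run $\tau\in W$ that is not covered, add it to $L$, and set $K:=(n_\tau)!$.
\end{enumerate}

\begin{lemma}\label{lem:loop}
The algorithm stops. If it returns $K$ and $W$, and $B$ is the maximum of $K+1$ and the sizes of the runs in $W$, then for all $n\geq B$,
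\[
n\in S\iff n\equiv n_\tau\pmod K\ \text{ for some }\tau\in W.
\]
\end{lemma}

\begin{proof}
A run added to $L$ has size greater than the current $K$, and the next value of $K$ is the factorial of that size. So runs enter $L$ in strictly increasing order of size, and every positive difference between two sizes in $L$ divides $K$.

\emph{Termination.} Suppose that infinitely many runs enter $L$. By Proposition~\ref{prop:higman}, three of them, added in the order $\rho,\sigma,\tau$, satisfy $\rho\sqsubseteq\sigma$ and $\rho\sqsubseteq\tau$. Then $\tau$ was covered when it was chosen, a contradiction.

\emph{Correctness.} Let $n\geq B$. Then $n\in r+K\nat$ for some $r\in[K+1,2K]$. If $n\in S$, Step~1 has picked a run $\tau$ for this $r$, and $n\equiv n_\tau\pmod K$. Conversely, suppose that $n\equiv n_\tau\pmod K$ with $\tau\in W$, and let $\rho,\sigma\in L$ show that $\tau$ is covered. The number $n-n_\tau$ is a non-negative multiple of $K$, hence of $n_\sigma-n_\rho$. By Lemma~\ref{lem:pump}, $n\in S$.
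\end{proof}

\begin{theorem}\label{thm:main}
The linear C.O.P. is decidable. In particular, so is the single place C.O.P.
\end{theorem}

\begin{proof}
The runs of $W$ have distinct sizes modulo $K$. By Lemma~\ref{lem:loop}, $S$ contains all large integers if and only if $W$ has $K$ elements. In that case $B$ is a cut-off.
\end{proof}

Together with Proposition~\ref{prop:tonet}, this gives the theorem of Horn and Sangnier.

\begin{corollary}
The C.O.P. is decidable.
\end{corollary}

\begin{example}
Run the algorithm on the protocol of Example~\ref{ex:parity}, always picking a run of least size. The first round has $K=1$ and adds the run $\rho$ of size $2$. The second has $K=2$ and adds the run $\sigma$ of size $4$. The third has $K=24$ and picks the runs of sizes $26,28,\ldots,48$. All of them are covered, since $\rho$ embeds in the first two steps of each of them and of $\sigma$. The algorithm stops with $12<24$ runs in $W$, so there is no cut-off.
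\end{example}

\section{Conclusion}

The decidability of the C.O.P., with a leader and asymmetric rendez-vous, follows from one pumping lemma and a loop of reachability queries. The same loop computes the eventual periodic pattern of $S$. It thus returns a cut-off when there is one, and otherwise an infinite arithmetic progression of network sizes for which the final configuration is unreachable. We claim no complexity bound for the algorithm. It would be interesting to know how many rounds it can take when the sampled runs are chosen as short as possible.

\end{document}
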